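\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Existence of frequently hypercyclic subspaces]{Existence of frequently hypercyclic subspaces: a characterization}
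\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the existence of frequently hypercyclic subspaces for operators satisfying the Frequent Hypercyclicity Criterion on Hilbert space, on closed subspaces of $L^p$ or $c_0$, and on nuclear Fr\'echet spaces with a continuous norm. Such an operator has a frequently hypercyclic subspace if and only if it has a closed infinite-dimensional subspace of frequently recurrent vectors, and if and only if it has a closed infinite-dimensional subspace whose orbits visit each neighbourhood of zero with positive lower density. The same holds for upper density. A hypercyclic adjoint multiplier $M_\varphi^*$ on the Hardy space turns out to have a frequently hypercyclic subspace exactly when $\liminf_{|z|\to1}(|\varphi(z)|-1)/(1-|z|)<\infty$. We also show that the two direct analogues of the theorem of Gonz\'alez, Le\'on and Montes fail on Hilbert space.
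\end{abstract}

\maketitle

\section{Introduction}

In what follows $X$ is a real or complex separable infinite-dimensional Fr\'echet space, and $L(X)$ is the algebra of its continuous linear operators. Given $T\in L(X)$, the \emph{return set} of a vector $x$ to a set $V$ is
\[
N(x,V)=\{n\ge0:\ T^nx\in V\}.
\]
The vector $x$ is \emph{hypercyclic} when $N(x,V)\neq\emptyset$ for all non-empty open sets $V$. It is \emph{frequently hypercyclic} \cite{BG} when all these return sets have positive lower density, and \emph{$\U$-frequently hypercyclic} \cite{Shkarin} when they have positive upper density. The lower and upper densities of a set $A$ are the lower and upper limits of $\#(A\cap[0,N))/N$. A closed infinite-dimensional subspace whose non-zero vectors all have one of these three properties is called, accordingly, a \emph{hypercyclic}, \emph{frequently hypercyclic} or \emph{$\U$-frequently hypercyclic subspace}.

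The basic problem about these subspaces is to decide which operators have them, see \cite[Chapter 8]{BM} and \cite[Chapter 10]{GP}. For hypercyclic subspaces on Banach spaces it has a complete solution. For frequently hypercyclic subspaces the literature offers sufficient conditions and obstructions, with a gap between them. Our purpose is to give conditions that are both necessary and sufficient.

\subsection{Known conditions for the existence of hypercyclic subspaces}

The model for our work is the next result, in which the implication $(2)\Rightarrow(1)$ goes back to Montes \cite{Montes}.

\begin{theorem}[{\bf Gonz\'alez, Le\'on and Montes} \cite{GLM}]\label{T:GLM}
For an operator $T$ satisfying the Hypercyclicity Criterion on a complex Banach space, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $T$ has a hypercyclic subspace;
\item some subsequence $(T^{n_k})$ tends pointwise to zero on a closed infinite-dimensional subspace;
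\item some subsequence $(T^{n_k})$ is bounded on such a subspace;
\item the essential spectrum of $T$ meets the closed unit disc.
\end{enumerate}
\end{theorem}

L\'opez-Mart\'inez \cite{Lopez} added to this list the existence of a closed infinite-dimensional subspace of recurrent vectors, and Barbosa \cite{Barbosa} recently proved that $(1)\Leftrightarrow(4)$ holds for every hypercyclic operator. B\`es and Menet \cite{BesMenet} showed that, under the Frequent Hypercyclicity Criterion, the same conditions characterize the existence of a $\U$-frequently hypercyclic subspace on a complex Banach space. On Fr\'echet spaces they obtained sufficient conditions. Their results on weighted shifts have been refined in \cite{AABF}.

\subsection{Two questions about frequently hypercyclic subspaces}

Much less is known for lower density. Bonilla and Grosse-Erdmann \cite{BGE2} proved that an operator satisfying the Frequent Hypercyclicity Criterion on a space with a continuous norm has a frequently hypercyclic subspace as soon as $T^nx\to0$ for all $x$ in a closed infinite-dimensional subspace. Convergence along a sequence of positive lower density is enough, see \cite{Menet2} and \cite[Section 3]{BesMenet}. In the other direction, Menet \cite{Menet2} found a frequently hypercyclic weighted shift with a hypercyclic subspace but no frequently hypercyclic subspace, so condition (4) above is no longer sufficient. Bayart, Ernst and Menet \cite{BEM} later showed that non-constant polynomials in the differentiation operator on $H(\C)$ behave in the same way.

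\begin{question}\label{Q:char}
What replaces Theorem~\ref{T:GLM} for frequently hypercyclic subspaces? Is it enough to require in (2), or in (3), that $(n_k)$ has positive lower density?
\end{question}

A natural test class is formed by the adjoints of the multiplication operators $M_\varphi$ on the Hardy space $H^2$ of the unit disc $\D$. The operator $M_\varphi^*$ is hypercyclic precisely when $\varphi\in H^\infty$ is non-constant and $\varphi(\D)$ meets the unit circle $\T$ \cite{GS}, and it is then frequently hypercyclic \cite{BG}.

\begin{question}\label{Q:mult}
Which adjoint multipliers have a frequently hypercyclic subspace?
\end{question}

Our answer to Question~\ref{Q:char} uses the following notions. The first one is studied in \cite{BGLP}.

\begin{definition}\label{D:cluster}
Let $T\in L(X)$. A vector $x\in X$ is
\begin{enumerate}[(a)]
\item \emph{frequently recurrent} if $N(x,x+W)$ has positive lower density for every neighbourhood $W$ of $0$;
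\item \emph{frequently small} if $N(x,W)$ has positive lower density for every neighbourhood $W$ of $0$;
\item \emph{frequently clustering} if for every neighbourhood $W$ of $0$ there is a finite set $F\subset X$ such that $N(x,F+W)$ has positive lower density.
\end{enumerate}
With upper density in place of lower density we obtain the \emph{$\U$-frequently} recurrent, small and clustering vectors.
\end{definition}

\subsection{Main results and plan of the paper}

We work on a class of spaces that we call \emph{saturated} (Definition~\ref{D:sat}). It contains Hilbert space, the closed subspaces of $c_0$ and of $L^p(\mu)$ for $1\le p<\infty$, and the K\"othe spaces $\lambda^p(A)$ and nuclear Fr\'echet spaces that have a continuous norm. Our main result is Theorem~\ref{T:main}: \emph{if $T$ satisfies the Frequent Hypercyclicity Criterion on a saturated space, then each of the following conditions is necessary and sufficient for $T$ to have a frequently hypercyclic subspace:}
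\begin{enumerate}[(a)]
\item \emph{there is a closed infinite-dimensional subspace of frequently recurrent vectors;}
\item \emph{there is a closed infinite-dimensional subspace of frequently small vectors;}
\item \emph{there is a closed infinite-dimensional subspace of frequently clustering vectors.}
\end{enumerate}
\emph{The corresponding statement for upper density is also true.} On nuclear spaces it follows that \emph{distributionally unbounded orbits are the only obstruction to a frequently hypercyclic subspace} (Corollary~\ref{C:nuclear}).

The earlier sufficient conditions rely on one sequence of times that serves the whole subspace. In (a), (b) and (c) each vector has its own times, so uncountably many return sets must be handled at once. Section~\ref{S:tool} provides the tool for this: after passing to a suitable subspace, all return sets up to time $N$ are described by only $\exp(O(\log^2N))$ sets of integers (Theorem~\ref{T:few}). In Section~\ref{S:main} we show that one random perturbation of the identity takes care of all these sets, and we deduce the main theorem.

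Section~\ref{S:appl} contains the applications. We answer Question~\ref{Q:mult} with a condition of Julia--Carath\'eodory type (Theorem~\ref{T:mult}): \emph{a hypercyclic $M_\varphi^*$ has a frequently hypercyclic subspace if and only if}
\[
\liminf_{|z|\to1}\frac{|\varphi(z)|-1}{1-|z|}<+\infty .
\]
We then answer the second part of Question~\ref{Q:char} in the negative. On Hilbert space and under the Frequent Hypercyclicity Criterion, \emph{the lower density version of} (3) \emph{is not sufficient} (Example~\ref{E:bounded}) \emph{and that of} (2) \emph{is not necessary} (Example~\ref{E:noM0}).

\subsection{The Frequent Hypercyclicity Criterion}

This criterion is due to Bayart and Grivaux \cite{BG} and was improved by Bonilla and Grosse-Erdmann \cite{BGE1}. We take the formulation used in \cite{BesMenet}.

\begin{definition}\label{D:FHC}
An operator $T\in L(X)$ satisfies the \emph{Frequent Hypercyclicity Criterion} if one can find a dense set $X_0\subset X$ and maps $S_n:X_0\to X$, $n\ge1$, with the following properties for all $x\in X_0$:
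\begin{enumerate}[(1)]
\item the series $\sum_nT^nx$ and $\sum_nS_nx$ converge unconditionally;
\item $T^nS_nx=x$, and $T^mS_nx=S_{n-m}x$ whenever $m<n$.
\end{enumerate}
\end{definition}

\section{Main tool: subspaces with few return sets}\label{S:tool}

We begin with the geometric hypothesis on the space.

\begin{definition}\label{D:sat}
Let $C\ge1$. A seminorm $q$ on a vector space is \emph{$C$-saturated} if every infinite-dimensional linear subspace on which $q$ is a norm contains a sequence $(u_i)$ such that, for some $r\in[1,\infty]$ and all finitely supported scalar sequences $a$,
\begin{equation}\label{eq:sat}
\|a\|_r\le q\Big(\sum_ia_iu_i\Big)\le C\|a\|_r .
\end{equation}
The space $X$ is \emph{saturated} if its topology is induced by a non-decreasing sequence of norms $(p_l)_{l\ge1}$ such that each $p_l$ is $C_l$-saturated for some $C_l$.
\end{definition}

\begin{remark}\label{R:sat}\
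\begin{enumerate}[(a)]
\item If $q$ is $C$-saturated and $R$ is a linear map, then $q\circ R$ is $C$-saturated. In particular, closed subspaces of saturated spaces are saturated.
\item Hilbertian norms are $1$-saturated. So Hilbert space is saturated, and so is every nuclear Fr\'echet space with a continuous norm \cite[Chapter 28]{MV}, for instance the space $H(\Omega)$ of holomorphic functions on a domain.
\item Every closed infinite-dimensional subspace of $c_0$ or of $L^p(\mu)$, $1\le p<\infty$, contains a sequence satisfying \eqref{eq:sat} with $C=2$. For $c_0$ and $\ell^p$ this is the usual gliding hump argument, and for $L^p(\mu)$ it is a theorem of Krivine and Maurey \cite{KM}. Moving the $u_i$ by a total distance of at most $1/2$ puts them in any prescribed dense linear subspace. Hence these norms are $5$-saturated, and by (a) so are the norms defining $\lambda^p(A)$.
\end{enumerate}
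\end{remark}

The following theorem makes no dynamical assumption on $T$. We write $I_j=\{0,1,\dots,2^j-1\}$.

\begin{theorem}\label{T:few}
Let $X$ be saturated, with $(p_l)$ and $(C_l)$ as in Definition~\ref{D:sat}, and put $D_l=5C_l^4$. Let $T\in L(X)$, let $(y_k)_{k\ge1}$ be a sequence in $X$ and let $M$ be a closed infinite-dimensional subspace. Then there are a closed infinite-dimensional subspace $M'\subset M$ and families $\F_j$ of subsets of $I_j$, with
\[
\log\#\F_j=O(j^2),
\]
having the following property. Whenever $x\in M'$, $k,l\le j$, $N\le2^j$ and $\varepsilon>0$, some $B\in\F_j$ satisfies
\begin{equation}\label{eq:sandwich}
\{n<N: p_l(T^nx-y_k)\le\varepsilon\}\subset B\subset\{n<N: p_l(T^nx-y_k)\le D_l\varepsilon\}.
\end{equation}
\end{theorem}

At scale $2^j$ we will split $x$ into a vector from a $j$-dimensional space and a remainder. The first part has few return sets for reasons of dimension. The remainder is dealt with by the next lemma.

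\begin{lemma}\label{L:compare}
Let $q$ and $q'$ be $C$-saturated seminorms on an infinite-dimensional vector space. Then one of the inequalities $q\le C^2q'$, $q'\le C^2q$ holds on an infinite-dimensional subspace.
\end{lemma}

\begin{proof}
We may assume that every infinite-dimensional subspace contains a vector where $q>q'$ and a vector where $q'>q$, since otherwise there is nothing to prove. The kernels of $q$ and $q'$ are then finite-dimensional. Passing to a complement of their sum, we may assume that both are norms.

Choose $(u_i)$ satisfying \eqref{eq:sat} for $q$ with an exponent $r$. Then choose $(v_i)$ in $\spn(u_i)$ satisfying \eqref{eq:sat} for $q'$ with an exponent $r'$. For each $m$, the space $\spn\{u_i:i>m\}\cap\spn\{v_i:i>m\}$ has finite codimension in $\spn(v_i)$. Suppose that $r\le r'$. We can select vectors $w_1,w_2,\dots$ in $\spn(v_i)$, with $q(w_k)>q'(w_k)$, that are disjointly supported with respect to both $(u_i)$ and $(v_i)$. For any finite sum $w=\sum a_kw_k$ we get
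\[
q'(w)\le C\big\|(a_kq'(w_k))_k\big\|_{r'}\le C\big\|(a_kq(w_k))_k\big\|_r\le C^2q(w).
\]
If $r'\le r$, we select the $w_k$ with $q'(w_k)>q(w_k)$ and obtain $q(w)\le C^2q'(w)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:few}]
We follow the pattern of Mazur's construction of basic sequences. Put $M_0=M$ and $E_0=\{0\}$. Suppose that $E_{j-1}$, of dimension $j-1$, and a closed infinite-dimensional subspace $M_{j-1}$ have been defined. Pick $u_j\in M_{j-1}\setminus E_{j-1}$ and let $E_j=\spn\{u_1,\dots,u_j\}$.

Let $n\in I_j$ and $l\le j$. The space $Y_n=T^nE_j+\spn\{y_1,\dots,y_j\}$ has real dimension at most $4j$, so the dual unit ball of $(Y_n,p_l)$ has a $\frac12$-net with at most $5^{4j}$ points. Extending them by the Hahn--Banach theorem, we get a set $\Lambda_{n,l}$ of at most $5^{4j}$ linear functionals $f$ on $X$, with $|f|\le p_l$, such that
\begin{equation}\label{eq:norming}
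p_l(y)\le2\max_{f\in\Lambda_{n,l}}\re f(y)\qquad(y\in Y_n).
\end{equation}
We intersect $M_{j-1}$ with finitely many kernels, apply Lemma~\ref{L:compare} finitely many times to the seminorms $p_l\circ T^n$, and take the closure. This yields a closed infinite-dimensional subspace $M_j\subset M_{j-1}$ such that, for all $l\le j$ and $n,n'\in I_j$,
\begin{gather}
f(T^nt)=0\qquad(t\in M_j,\ f\in\Lambda_{n,l}),\label{eq:kernel}\\
n\preceq_ln'\quad\text{or}\quad n'\preceq_ln.\label{eq:total}
\end{gather}
Here $n\preceq_ln'$ means that $p_l(T^nt)\le C_l^2\,p_l(T^{n'}t)$ for all $t\in M_j$. This completes the induction. Let $M'$ be the closed linear span of $(u_i)$. Since $u_i\in M_j$ for $i>j$ and $E_j+M_j$ is closed, we have $M'\subset E_j+M_j$ for every $j$.

Now fix $j$. For $k,l\le j$, $e\in E_j$, $\varepsilon>0$ and $m\in I_j$, define
\begin{align*}
H(k,l,e,\varepsilon)&=\{n\in I_j:\ \re f(T^ne-y_k)\le\varepsilon\text{ for all }f\in\Lambda_{n,l}\},\\
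G(l,m)&=\{n\in I_j:\ p_l(T^nt)\le C_l^4\,p_l(T^mt)\text{ for all }t\in M_j\}.
\end{align*}
Let $\F_j$ consist of all the sets $H(k,l,e,\varepsilon)\cap G(l,m)\cap[0,N)$ with $0\le N\le2^j$.

We count these sets. For fixed $k$ and $l$, the set $H(k,l,e,\varepsilon)$ is determined by which of at most $s=2^j5^{4j}$ affine functions of $(e,\varepsilon)$ are positive. The pair $(e,\varepsilon)$ lies in a real vector space of dimension $d\le2j+1$. By the standard bound for the number of cells of a hyperplane arrangement, at most $\sum_{i\le d}\binom si\le(s+1)^d$ patterns occur. Hence
\[
\#\F_j\le j^2\,2^j(2^j+1)(s+1)^{2j+1}=\exp(O(j^2)).
\]

It remains to check \eqref{eq:sandwich}. Write $x=e+t$ with $e\in E_j$ and $t\in M_j$. Let $A$ be the set on the left of \eqref{eq:sandwich} and let $H=H(k,l,e,\varepsilon)$. As $\emptyset\in\F_j$, we may assume that $A\ne\emptyset$. By \eqref{eq:kernel} we have $A\subset H$. By \eqref{eq:norming},
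\begin{equation}\label{eq:split}
p_l(T^ne-y_k)\le2\varepsilon\quad(n\in H),\qquad\text{and thus}\qquad p_l(T^nt)\le3\varepsilon\quad(n\in A).
\end{equation}
Choose $m\in A$ so that the set $A_m=\{n'\in A:n'\preceq_lm\}$ is as large as possible. We claim that for each $n\in A$ there is $n'\in A_m$ with $n\preceq_ln'$; this is the classical fact that a tournament has a king. Indeed, if it failed for some $n$, then $n\notin A_m$, and \eqref{eq:total} would give $A_n\supset A_m\cup\{n\}$, against the choice of $m$. The claim shows that $A\subset G(l,m)$. So $B=H\cap G(l,m)\cap[0,N)$ contains $A$. Finally, for $n\in B$ we obtain from \eqref{eq:split} that
\[
p_l(T^nx-y_k)\le2\varepsilon+C_l^4\,p_l(T^mt)\le2\varepsilon+3C_l^4\varepsilon\le D_l\varepsilon .\qedhere
\]
\end{proof}

\section{Existence of frequently hypercyclic subspaces}\label{S:main}

\begin{theorem}[{\bf Characterization of frequently hypercyclic subspaces}]\label{T:main}
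Let $X$ be saturated and let $T\in L(X)$ satisfy the Frequent Hypercyclicity Criterion. The following assertions are equivalent:
\begin{enumerate}[\upshape(1)]
\item $T$ has a frequently hypercyclic subspace;
\item $T$ has a closed infinite-dimensional subspace of frequently recurrent vectors;
\item $T$ has a closed infinite-dimensional subspace of frequently small vectors;
\item $T$ has a closed infinite-dimensional subspace of frequently clustering vectors.
\end{enumerate}
They remain equivalent if ``frequently'' is replaced by ``$\U$-frequently'' throughout.
\end{theorem}

The proof combines Theorem~\ref{T:few} with the next proposition. Call a sequence $(\F_j)$ of non-empty families of subsets of $I_j$ \emph{subexponential} if $\log\#\F_j=o(2^j)$.

\begin{prop}\label{P:perturb}
Let $X$ have a continuous norm, let $T\in L(X)$ satisfy the Frequent Hypercyclicity Criterion, and let $(\F_j)$ be subexponential. Then there is $K\in L(X)$ such that $I+K$ is invertible and the following holds. For every $x\ne0$ and every non-empty open set $V$ there is $c>0$ with
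\[
\#\big(B\cap N(Kx,V)\big)\ge c\,\#B-o(2^j)\qquad(j\to\infty),
\]
uniformly in $B\in\F_j$.
\end{prop}

Vectors whose orbits visit open sets frequently along countably many prescribed sets of integers were studied by Bayart, Grivaux, Matheron and Menet \cite{BGMM}. The point here is that $B$ can be chosen afresh at each scale, after $K$ has been fixed.

We need two lemmas. By a \emph{Bernoulli shift} we mean a product probability space $(\Omega,\PP)=(\Sigma^\Z,\nu^{\otimes\Z})$ together with the map $(\sigma\omega)_i=\omega_{i+1}$. The first lemma is the construction of Murillo-Arcila and Peris \cite{MP}. We include its proof because we use the Bernoulli structure itself, and not only the mixing measure that it produces.

\begin{lemma}\label{L:MP}
If $T\in L(X)$ satisfies the Frequent Hypercyclicity Criterion, then there are a Bernoulli shift and a measurable map $\Phi:\Omega\to X$ such that $T\Phi=\Phi\circ\sigma$ almost surely and $\PP(\Phi\in V)>0$ for every non-empty open set $V$.
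\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be an F-norm inducing the topology of $X$. Let $(x_k)_{k\ge1}$ be a dense sequence in $X_0$. Put $x_{k,i}=S_ix_k$ for $i\ge1$ and $x_{k,i}=T^{-i}x_k$ for $i\le0$, and put $x_{0,i}=0$ for all $i$. Then $Tx_{k,i}=x_{k,i-1}$, and by unconditional convergence
\[
\tau_k(m):=\sup\Big\{\Big\|\sum_{i\in F}x_{k,i}\Big\|:\ F\subset\Z\setminus[-m,m]\text{ finite}\Big\}\xrightarrow[m\to\infty]{}0 .
\]
Choose integers $m_k\ge0$ with $\tau_k(m_k)\le2^{-k}$. Then choose a probability $\nu$ on $\Sigma=\{0,1,2,\dots\}$ that charges every point and satisfies $\sum_k(2m_k+1)\nu(k)<\infty$. By the Borel--Cantelli lemma, the increasing events
\[
\Omega_m=\{\omega:\ m_{\omega_i}<|i|\text{ whenever }|i|>m\}
\]
cover almost all of $\Omega$. If $\omega\in\Omega_m$ and $F\subset\Z\setminus[-m,m]$ is finite, then grouping the indices according to the value of $\omega_i$ gives
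\[
\Big\|\sum_{i\in F}x_{\omega_i,i}\Big\|\le\eta(m):=\sum_{k}\min\{2^{-k},\tau_k(m)\},
\]
and $\eta(m)\to0$. Thus $\Phi(\omega)=\sum_{i\in\Z}x_{\omega_i,i}$ converges almost surely, and $T\Phi=\Phi\circ\sigma$. The event $\Omega_m$ is independent of $(\omega_i)_{|i|\le m}$. So for large $m$ it happens with positive probability that $\omega\in\Omega_m$, $\omega_0=k$ and $\omega_i=0$ for $0<|i|\le m$. In that case $\|\Phi(\omega)-x_k\|\le\eta(m)$, which proves the last assertion.
\end{proof}

The second lemma is in the spirit of the Kamae--Weiss theorem on deterministic subsequences of normal sequences \cite{Kamae}.

\begin{lemma}\label{L:sample}
Let $\Gamma$ be an event in a Bernoulli shift and let $(\F_j)$ be subexponential. Then, almost surely,
\[
\Delta_j(\Gamma):=2^{-j}\max_{B\in\F_j}\big|\#\{n\in B:\sigma^n\omega\in\Gamma\}-\PP(\Gamma)\,\#B\big|\xrightarrow[j\to\infty]{}0 .
\]
\end{lemma}

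\begin{proof}
Let $\eta>0$. Suppose first that $\Gamma$ depends on $m$ consecutive coordinates. The events $\sigma^{-n}\Gamma$ are independent when $n$ runs through a residue class modulo $m$. Applying Hoeffding's inequality to the part of $B$ in each class, we get
\[
\PP\big(\Delta_j(\Gamma)>m\eta\big)\le2m\,\#\F_j\,\exp(-2\eta^22^j).
\]
This is summable in $j$, so the Borel--Cantelli lemma gives the result. For a general $\Gamma$, choose $\Gamma'$ depending on finitely many coordinates with $\PP(\Gamma\triangle\Gamma')<\eta$. Then
\[
\Delta_j(\Gamma)\le\Delta_j(\Gamma')+2^{-j}\#\{n\in I_j:\sigma^n\omega\in\Gamma\triangle\Gamma'\}+\eta,
\]
and Birkhoff's theorem gives $\limsup_j\Delta_j(\Gamma)\le2\eta$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:perturb}]
Let $(p_l)$ be a non-decreasing sequence of norms inducing the topology of $X$, and let $(y_k)$ be a dense sequence. A countable product of Bernoulli shifts is a Bernoulli shift. We may therefore take independent copies $\Phi_1,\Phi_2,\dots$ of the map in Lemma~\ref{L:MP}, all defined on one Bernoulli shift and satisfying $T\Phi_i=\Phi_i\circ\sigma$.

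Put $Z_i=\varepsilon_i\Phi_i$, where $\varepsilon_i>0$ is so small that $\PP(p_i(Z_i)>2^{-i})\le2^{-i}$. Almost surely,
\begin{equation}\label{eq:typical}
\sum_ip_l(Z_i(\omega))<\infty\ \text{ for all }l,\qquad T^nZ_i(\omega)=Z_i(\sigma^n\omega)\ \text{ for all }i,n .
\end{equation}
Consider the countably many events
\[
\Gamma(i,k,l)=\Big\{p_l(Z_i-y_k)+\sum_{i'\ne i}p_l(Z_{i'})<\frac1l\Big\}.
\]
Each of them has positive probability. Indeed, for some $m>i$ we have $\sum_{i'>m}p_l(Z_{i'})<1/(2l)$ with positive probability. The vectors $Z_1,\dots,Z_m$ are independent of this event and of each other, and each of them falls in any given non-empty open set with positive probability.

Fix an $\omega$ that satisfies \eqref{eq:typical} and the conclusion of Lemma~\ref{L:sample} for all the events $\Gamma(i,k,l)$. Take $\gamma>0$ with $\gamma\sum_ip_1(Z_i(\omega))\le\frac12$. Since $(X,p_1)$ is a separable normed space, there are linear functionals $f_i$ that separate the points of $X$ and satisfy $|f_i|\le\gamma p_1$. Define
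\[
Kx=\sum_{i\ge1}f_i(x)Z_i(\omega).
\]
We have $p_l(Kx)\le c_l\,p_1(x)$ for some constants $c_l$, with $c_1\le\frac12$. Hence $K\in L(X)$, and the series $\sum_{m\ge0}(-K)^m$ defines a continuous inverse of $I+K$.

Let $x\neq0$ and let $V$ be open and non-empty. Choose $i$ with $f_i(x)\neq0$ and $k$ with $f_i(x)y_k\in V$. Then choose $l$ so that $V$ contains the closed $p_l$-ball of radius $\gamma p_1(x)/l$ around $f_i(x)y_k$. By \eqref{eq:typical} we have $T^nKx=\sum_{i'}f_{i'}(x)Z_{i'}(\sigma^n\omega)$, so
\[
\sigma^n\omega\in\Gamma(i,k,l)\ \Longrightarrow\ T^nKx\in V .
\]
The proposition follows with $c=\PP(\Gamma(i,k,l))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We treat the two versions together: ``density'' means lower density in the first and upper density in the second. Clearly (1) implies (2) and (3), and each of these implies (4).

Let $M$ be a subspace as in (4) and let $(y_k)$ be dense in $X$. Theorem~\ref{T:few} provides $M'\subset M$ and a subexponential sequence $(\F_j)$. Let $K$ be given by Proposition~\ref{P:perturb}. Then $(I+K)M'$ is closed and infinite-dimensional. It suffices to show that $N(x+Kx,V)$ has positive density for every $x\in M'\setminus\{0\}$ and every non-empty open set $V$.

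Choose $y$, $l$ and $\varepsilon>0$ such that $V$ contains all $v$ with $p_l(v-y)\le(D_l+1)\varepsilon$. Put
\[
A_k=\{n:\ p_l(T^nx-y_k)\le\varepsilon\},\qquad V_k=\{v:\ p_l(v+y_k-y)<\varepsilon\}.
\]
Apply Definition~\ref{D:cluster}(c) to $x$ with $W=\{p_l<\varepsilon/2\}$. Since $(y_k)$ is dense, we find $m$ such that $A=A_1\cup\dots\cup A_m$ has positive density. Let $c>0$ be the least of the constants that Proposition~\ref{P:perturb} gives for $x$ and $V_1,\dots,V_m$.

Let $2^{j-1}<N\le2^j$ with $j\ge\max\{l,m\}$. For some $k\le m$ we have $\#(A_k\cap[0,N))\ge\#(A\cap[0,N))/m$. Take $B\in\F_j$ satisfying \eqref{eq:sandwich} for this $k$. If $n\in B\cap N(Kx,V_k)$, then $n<N$ and
\[
p_l\big(T^n(x+Kx)-y\big)\le p_l(T^nx-y_k)+p_l(T^nKx+y_k-y)\le(D_l+1)\varepsilon .
\]
Consequently, as $N\to\infty$,
\[
\#\big(N(x+Kx,V)\cap[0,N)\big)\ge c\,\#B-o(N)\ge\frac cm\,\#\big(A\cap[0,N)\big)-o(N).
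\]
So $N(x+Kx,V)$ has positive density.
\end{proof}

Conditions (2), (3) and (4) only involve the orbits that start in the subspace. This gives at once two new sufficient conditions.

\begin{cor}\label{C:easy}
Under the hypotheses of Theorem~\ref{T:main}, the operator $T$ has a frequently hypercyclic subspace in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item all vectors in some closed infinite-dimensional subspace have relatively compact orbits;
\item the restriction of $T$ to some closed invariant subspace has a frequently hypercyclic subspace.
\end{enumerate}
\end{cor}

On nuclear spaces the characterization depends only on the size of the orbits. An orbit is called \emph{distributionally unbounded} if $p(T^nx)\to\infty$ along a set of upper density $1$, for some continuous seminorm $p$.

\begin{cor}\label{C:nuclear}
Let $X$ be a nuclear Fr\'echet space with a continuous norm and let $T\in L(X)$ satisfy the Frequent Hypercyclicity Criterion.
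\begin{enumerate}[\upshape(a)]
\item $T$ has a frequently hypercyclic subspace if and only if some closed infinite-dimensional subspace contains no vector with a distributionally unbounded orbit.
\item $T$ has a $\U$-frequently hypercyclic subspace if and only if some closed infinite-dimensional subspace contains no vector $x$ such that $p(T^nx)\to\infty$ along a set of density $1$ for some continuous seminorm $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The conditions are clearly necessary. For the converse, let $x$ be a vector that is not frequently clustering (respectively, not $\U$-frequently clustering), and let $W$ be a neighbourhood of $0$ that witnesses this. Nuclear spaces are Schwartz spaces \cite[Chapter 28]{MV}. So there is a continuous seminorm $p$ such that each $p$-ball is covered by finitely many translates of $W$. Hence the increasing sets $A_m=\{n:p(T^nx)\le m\}$ all have lower density $0$ (respectively, density $0$).

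Choose $0=N_0<N_1<\cdots$ such that $\#(A_m\cap[0,N))\le N/m$ holds for $N=N_m$ (respectively, for all $N\ge N_{m-1}$). Then $p(T^nx)\to\infty$ along the set $\bigcup_m\big([N_{m-1},N_m)\setminus A_m\big)$. Its complement in $[0,N_m)$ lies in $A_m$, so it has upper density $1$ (respectively, density $1$). Thus a subspace as in the statement satisfies condition (4) of Theorem~\ref{T:main}.
\end{proof}

Our proof does not reach every space or every operator. Apart from providing a continuous norm, saturation was used only through Lemma~\ref{L:compare}, and for arbitrary norms that lemma runs into the distortion phenomenon of Odell and Schlumprecht \cite{OS}. The criterion was used only through Lemma~\ref{L:MP}.

\begin{problem}
Does Theorem~\ref{T:main} hold on every separable Banach space? On Hilbert space, does it hold for every frequently hypercyclic operator?
\end{problem}

\section{Applications and examples on Hilbert space}\label{S:appl}

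\subsection{Adjoint multipliers on the Hardy space}

Let $\varphi\in H^\infty$ be non-constant with $\varphi(\D)\cap\T\ne\emptyset$, and let $T=M_\varphi^*$ on $H^2$. The reproducing kernels $k_a$ satisfy $Tk_a=\overline{\varphi(a)}k_a$. We write $\kappa_a=k_a/\|k_a\|$.

It is well known that $T$ satisfies the Frequent Hypercyclicity Criterion, see \cite[Chapter 9]{GP}. Indeed, take a smooth arc $a(t)$ in $\D$ with $\varphi(a(t))=e^{it}$. The vectors $x=\int g(t)k_{a(t)}\,dt$, with $g$ smooth and compactly supported, are dense. If we put $S_nx=\int e^{int}g(t)k_{a(t)}\,dt$, then $\|T^nx\|$ and $\|S_nx\|$ are $O(n^{-2})$.

The essential spectrum of $M_\varphi$ is the set of limit values of $\varphi(z)$ as $|z|\to1$. By Theorem~\ref{T:GLM} and \cite{BesMenet}, the operator $T$ thus has a hypercyclic subspace, or a $\U$-frequently hypercyclic one, exactly when $\liminf_{|z|\to1}|\varphi(z)|\le1$. For lower density the rate of approach matters.

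\begin{theorem}\label{T:mult}
Let $M_\varphi^*$ be a hypercyclic adjoint multiplier on $H^2$. The following assertions are equivalent:
\begin{enumerate}[\upshape(1)]
\item $M_\varphi^*$ has a frequently hypercyclic subspace;
\item the frequently hypercyclic vectors of $M_\varphi^*$ cannot be covered by countably many compact sets;
\item $\displaystyle\liminf_{|z|\to1}\frac{|\varphi(z)|-1}{1-|z|}<+\infty$.
\end{enumerate}
\end{theorem}

We first fix some notation for the case where
\begin{equation}\label{eq:annulus}
|\varphi(z)|>1\quad\text{for all $z\in\D$ close enough to $\T$.}
\end{equation}
Then $\varphi$ has finitely many zeros. Let $b$ be their Blaschke product and put $\psi=b/\varphi$. By the maximum principle $|\psi|\le1$ on $\D$. The open map $\varphi$ takes values of modulus less than $1$, so $b$ is not constant. Hence there are $\alpha,\beta>0$ with
\begin{equation}\label{eq:blaschke}
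\alpha(1-|z|)\le1-|b(z)|\le\beta(1-|z|)\qquad(z\in\D).
\end{equation}
The operators $U=M_b^*$ and $R=M_\psi^*$ are contractions. They commute with each other and with $T$, and
\[
U=RT,\qquad T=M_{\varphi/b}^*\,U .
\]
Let $Q_m=I-M_b^mU^m$ be the orthogonal projection onto the finite-dimensional space $\ker U^m=H^2\ominus b^mH^2$. Note that $\|x-Q_mx\|=\|U^mx\|$.

\begin{lemma}\label{L:contour}
Suppose that condition {\upshape(3)} of Theorem~\ref{T:mult} fails, so that \eqref{eq:annulus} holds. For every $L\ge1$ there is $\rho<1$ such that $\|R^nQ_m\|\le\rho^n$ whenever $m\le Ln$.
\end{lemma}

\begin{proof}
We have $(|\varphi(z)|-1)/(1-|z|)\to+\infty$ as $|z|\to1$. By \eqref{eq:blaschke} we can therefore choose $r<1$, larger than the moduli of the zeros of $b$, such that
\[
\rho:=\max_{|z|=r}|\varphi(z)|^{-1}|b(z)|^{-L}<1 .
\]
Let $f\in H^2$ and $h\in\ker U^m$. The function $\tilde h=b^m\overline{zh}$ on $\T$ belongs to $H^2$ and has the same norm as $h$. Thus
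\[
\langle f,R^nh\rangle=\frac1{2\pi i}\int_{|z|=1}\frac{\psi^nf\tilde h}{b^m}\,dz=\frac1{2\pi i}\int_{|z|=r}\frac{\psi^nf\tilde h}{b^m}\,dz .
\]
On $|z|=r$ we have $|\psi|^n|b|^{-m}\le\rho^n$. Hence $|\langle f,R^nh\rangle|\le\rho^n\|f\|\|h\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mult}]
$(1)\Rightarrow(2)$ follows from Baire's theorem.

$\neg(3)\Rightarrow\neg(2)$. Let $x$ be frequently hypercyclic. The set $A=\{n:\|T^nx\|\le1\}$ has positive lower density, so there are $L\ge2$ and $N_0$ such that $A$ meets $[n/L,n/2]$ for every $n\ge N_0$. Let $\rho$ be given by Lemma~\ref{L:contour} for the constant $2L$.

Fix $N\ge N_0$ and $\varepsilon>0$. Start from an integer $n>N$ with $\|T^nx\|\le\varepsilon$ and move downwards within $A$, until an integer not exceeding $N$ is reached. This produces integers $n_1\le N<n_2<\dots<n_J$ such that
\[
2n_j\le n_{j+1}\le Ln_j\ \text{ and }\ n_j\in A\quad(1\le j<J),\qquad\|T^{n_J}x\|\le\varepsilon .
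\]
In particular $n_1>N/L$. Put $n_0=0$, $m_j=n_{j+1}-n_j$ and $v_j=T^{n_j}x$. Then $m_j\ge n_{j+1}/2$ and $m_{j+1}\le2Lm_j$. Since $U=RT$, we may set
\[
d_j=\|U^{m_j}v_j\|=\|R^{m_j}v_{j+1}\|\qquad(0\le j<J).
\]
We have $d_{J-1}\le\varepsilon$. For $j\le J-2$, apply $R^{m_j}$ to the decomposition $v_{j+1}=Q_{m_{j+1}}v_{j+1}+(I-Q_{m_{j+1}})v_{j+1}$. Lemma~\ref{L:contour} gives $d_j\le\rho^{m_j}+d_{j+1}$. Therefore
\[
\dist(x,\ker U^N)=\|U^Nx\|\le\|U^{n_1}x\|=d_0\le\varepsilon+\sum_{n>N/L}\rho^{n/2}.
\]
Letting $\varepsilon\to0$, we see that $\dist(x,\ker U^N)$ decays exponentially. So $x$ lies in one of the sets
\[
\Big\{y\in H^2:\ \dist(y,\ker U^N)\le\frac k{N+1}\text{ for all }N\ge0\Big\},\qquad k\ge1 .
\]
These sets are compact, because each $\ker U^N$ is finite-dimensional and $\ker U^0=\{0\}$.

$(3)\Rightarrow(1)$. Suppose first that \eqref{eq:annulus} fails. Then there are points $a_i$ with $|a_i|\to1$ and $|\varphi(a_i)|\le1$. The sequence $(\kappa_{a_i})$ is weakly null, so after passing to a subsequence it is equivalent to an orthonormal sequence. The orbit of $\sum c_i\kappa_{a_i}$ lies in the compact set $\{\sum c_i'\kappa_{a_i}:|c_i'|\le|c_i|\}$, and Corollary~\ref{C:easy}(a) applies.

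Suppose now that \eqref{eq:annulus} holds. Choose $C>0$ and points $a_i$ with $|a_i|\to1$ and $|\varphi(a_i)|\le1+C(1-|a_i|)$. Let $n_i=\lceil1/(1-|a_i|)\rceil$. The numbers $|\varphi(a_i)|^{n_i}$ are bounded. By \eqref{eq:blaschke}, the numbers $|b(a_i)|^{n_i}$ eventually lie in a compact subinterval of $(0,1)$. So there are $\gamma\in(0,1)$ and an integer $L\ge2$ such that, after discarding finitely many $i$,
\[
|\psi(a_i)|^{n_i}\ge2\gamma,\qquad|b(a_i)|^{Ln_i}\le\gamma .
\]
Put $x_i=R^{n_i}Q_{Ln_i}\kappa_{a_i}$. As $\|R^{n_i}\kappa_{a_i}\|\ge2\gamma$ and $\|\kappa_{a_i}-Q_{Ln_i}\kappa_{a_i}\|\le\gamma$, we have $\|x_i\|\ge\gamma$. Moreover $T^nR^{n_i}=U^nR^{n_i-n}$ for $n\le n_i$, and $\ker U^n\subset\ker T^n$. Hence
\begin{equation}\label{eq:packet}
\|T^nx_i\|\le1\quad(n\le n_i),\qquad T^nx_i=0\quad(n\ge Ln_i).
\end{equation}
Since $Q_m\kappa_a=(1-\overline{b(a)}^{\,m}b^m)\kappa_a$, we have $|\langle x_i,f\rangle|\le2\|\kappa_{a_i}f\|_{L^1(\T)}$ for $f\in H^2$. This tends to $0$, because $(\kappa_{a_i})$ is bounded in $L^2$ and tends to $0$ in $L^1$. So $(x_i)$ is weakly null. By \eqref{eq:packet} we can pass to a subsequence such that $n_{i+1}\ge2Ln_i$ and
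\[
|\langle T^nx_i,T^nx_{i'}\rangle|\le\gamma^24^{-i'}\qquad(i<i',\ n\ge0).
\]
For each $n$, the off-diagonal part of the Gram matrix of $(T^nx_i)_i$ then has norm at most $\gamma^2/2$. Taking $n=0$ shows that $(x_i)$ is equivalent to an orthonormal sequence.

Let $A$ be the set of non-negative integers outside $\bigcup_i(n_i,Ln_i)$. If $n_i\le N\le n_{i+1}$, then $A\cap[0,N]$ has at least $n_i/2+\max\{0,N-Ln_i\}\ge N/(2L)$ elements. So $A$ has positive lower density. For $x=\sum c_ix_i$ and $n\in A$, we get from \eqref{eq:packet} that
\[
\|T^nx\|^2\le2\sum_{i:\,n_i\ge n}|c_i|^2 ,
\]
and the right-hand side tends to $0$. Thus the closed linear span of $(x_i)$ consists of frequently small vectors, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{example}
For $s>0$ let $\varphi(z)=z\exp((1-z)^s)$. Then $M_\varphi^*$ always has a $\U$-frequently hypercyclic subspace, and it has a frequently hypercyclic subspace if and only if $s\ge1$. Indeed, $M_\varphi^*$ is hypercyclic because $\varphi(0)=0$ and $|\varphi(-1)|>1$, and we have $\varphi(1)=1$. If $s\ge1$, then $|\varphi(r)|\le e^{1-r}$ for $0<r<1$. If $s<1$, then $\log|\varphi(z)|\ge\log|z|+\cos(\pi s/2)(1-|z|)^s$.
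\end{example}

\subsection{Failure of the direct analogues of Theorem~\ref{T:GLM}}

The first example shows that boundedness on a subspace is not sufficient, even along the whole sequence of iterates. In particular, Corollary~\ref{C:nuclear}(a) does not extend to Hilbert space.

\begin{example}\label{E:bounded}
There is a hypercyclic adjoint multiplier $T$ that has no frequently hypercyclic subspace, although $\sup_n\|T^n|_M\|<\infty$ for some closed infinite-dimensional subspace $M$ of $H^2$.
\end{example}

\begin{proof}
Let $\lambda$ be normalized Lebesgue measure on $\T$. For $k\ge1$, let $O_k$ be the union of the arcs of measure $32^{-k}$ centred at the $8^k$-th roots of unity. Put $O=\bigcup_kO_k$ and $E=\T\setminus O$, so that $\lambda(E)\ge2/3$. Define
\[
\varphi(z)=z\exp\Big(\int_O\frac{\zeta+z}{\zeta-z}\,d\lambda(\zeta)\Big),\qquad T=M_\varphi^* .
\]
If $1-|z|\le8^{-k}$, then one of the arcs of $O_k$ lies within distance $5\cdot8^{-k}$ of $z$. Hence
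\[
\log|\varphi(z)|-\log|z|=\int_O\frac{1-|z|^2}{|\zeta-z|^2}\,d\lambda(\zeta)\ge\frac{2^k}{25}\,(1-|z|).
\]
So $(|\varphi(z)|-1)/(1-|z|)\to+\infty$. Since $\varphi(0)=0$, the operator $T$ is hypercyclic. By Theorem~\ref{T:mult} it has no frequently hypercyclic subspace.

Let $P:L^2(E)\to H^2$ be the restriction of the Riesz projection. It is not compact, because $z^n\mathbf 1_E\to0$ weakly while $\|P(z^n\mathbf 1_E)\|^2\to\lambda(E)$. So $P$ is bounded below on a closed infinite-dimensional subspace, whose image we call $M$. Since $|\varphi|=1$ almost everywhere on $E$, we have $\|T^nPg\|=\|P(\bar\varphi^{\,n}g)\|\le\|g\|$ for all $g\in L^2(E)$.
\end{proof}

The second example shows that convergence to zero is not necessary, even if the sequence of times may depend on the vector.

\begin{example}\label{E:noM0}
There is a Hilbert space operator $T$ that satisfies the Frequent Hypercyclicity Criterion and has a frequently hypercyclic subspace, but for which the set
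\[
\{x:\ T^nx\to0\text{ along some set of positive lower density}\}
\]
contains no closed infinite-dimensional subspace.
\end{example}

\begin{proof}
Write $\N=\{1,2,\dots\}$. For $p\in\Z$ put $h(p)=-p$ if $p<0$, and
\[
h(p)=\max\Big\{0,\ \sup_{k\ge1}\big(k-\dist(p,4^k\N)\big)\Big\}\quad\text{if }p\ge0 .
\]
Then $h$ is finite, $h(0)=0$ and $|h(p+1)-h(p)|\le1$. At most $4k4^{-k}N$ integers $p<N$ satisfy $\dist(p,4^k\N)<k$. Hence
\begin{equation}\label{eq:rare}
\text{the upper density of }\{p\ge0:h(p)>s\}\text{ tends to $0$ as }s\to\infty .
\end{equation}
Let $X$ have an orthogonal basis $(u_p)_{p\in\Z}\cup(e_j)_{j\ge0}$, where $\|u_p\|=2^{-h(p)}$ and $\|e_j\|=2^{-j}$. Note that $\|u_p\|\le\min\{1,2^p\}$. For $k\ge1$ put $m_k=4^k$ and $\varepsilon_k=k!\,2^{-m_k}$. We define a bounded operator by
\[
Tu_p=u_{p+1},\qquad Te_j=e_{j-1}\ \ (j\ge1),\qquad Te_0=\sum_k\varepsilon_ku_{m_k+1}.
\]

\emph{The criterion.} Let $g_j=e_j-\sum_k\varepsilon_ku_{m_k-j}$. Then $Tg_0=0$ and $Tg_j=g_{j-1}$ for $j\ge1$. For each $\eta\in(0,1)$ there is a constant $C_\eta$ with
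\begin{equation}\label{eq:gj}
\|g_j\|\le2^{-j}+\sum_kk!\,2^{-\max\{m_k,j\}}\le C_\eta\,2^{-(1-\eta)j}.
\end{equation}
For fixed $p$ and $k\to\infty$ we have
\[
\|g_{m_k-p}+\varepsilon_ku_p\|\le2^{p-m_k}\Big(1+\sum_{l<k}l!\Big)+\sum_{l>k}\varepsilon_l=o(\varepsilon_k).
\]
So the closure of $X_0=\spn(g_j)$ contains every $u_p$, and therefore every $e_j$. By \eqref{eq:gj}, the criterion holds with the linear maps $S_ng_j=g_{j+n}$.

\emph{The subspace.} By \eqref{eq:rare} there is an infinite set $J$ of non-negative integers on which $h$ is bounded. The closed linear span of $(u_p)_{p\in J}$ consists of the vectors $x=\sum_{p\in J}a_pu_p$ with $a\in\ell^2$. If $n\in4^k\N$, then $h(p+n)\ge k-p$, and so
\[
\|T^nx\|^2\le\sum_{p\in J}|a_p|^2\min\{1,4^{p-k}\}.
\]
The right-hand side tends to $0$ as $k\to\infty$. Thus all these vectors are frequently small, and Theorem~\ref{T:main} gives a frequently hypercyclic subspace.

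\emph{Orbits tending to zero.} Suppose that $T^nx\to0$ along a set $A$ of positive lower density. Let $c_j$ be the coefficient of $e_j$ in $x$. Then $|c_j|\le2^{j-n}\|T^nx\|$ for $n\le j$. There is $\delta>0$ such that $A$ meets $[\delta j,j]$ for all large $j$. So for some integer $m\ge1$,
\begin{equation}\label{eq:cj}
|c_j|\le m\,2^{(1-1/m)j}\qquad(j\ge0).
\end{equation}
By \eqref{eq:gj} the series $\sum c_jg_j$ converges absolutely, and we can write $x=\sum_jc_jg_j+\sum_pa_pu_p$. For fixed $p$, the coefficient of $u_{p+n}$ in $T^nx$ equals
\[
a_p-\sum_{k:\ m_k-p\ge n}\varepsilon_kc_{m_k-p},
\]
which tends to $a_p$ by \eqref{eq:cj}. If $a_p\ne0$, this forces $h(p+n)\to\infty$ along $A$, contrary to \eqref{eq:rare}. Hence $x=\sum c_jg_j$. For each $m$, the sums of this form that satisfy \eqref{eq:cj} make up a compact set. By Baire's theorem, countably many compact sets cannot cover a closed infinite-dimensional subspace.
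\end{proof}

\end{document}
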